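\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\ex}{\operatorname{ex}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{que}[thm]{Question}

\title{Typical $H$-free graphs with small cliques and large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of graphs is \emph{asymptotically $\chi$-bounded} if almost all of its members have chromatic number bounded by a function of their clique number. Reed and Yuditsky~\cite{RY} asked which hereditary families have this property. They proved it for the graphs with no induced copy of $H$ whenever $H$ is a tree or a cycle.

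We construct graphs $H$ for which it fails: almost all $H$-free graphs on $n$ vertices have bounded clique number and chromatic number at least $n^{1/50}$. We also show that no algorithm can decide, given $H$, whether the $H$-free graphs are asymptotically $\chi$-bounded.

Both results rest on an extension of a construction of Norin and Yuditsky~\cite{NY2}. It allows one forbidden induced subgraph to impose a whole finite list of forbidden induced subgraphs on one part of a typical graph.
\end{abstract}

\section{Introduction}

A family of graphs, closed under isomorphism, is \emph{hereditary} if it contains all induced subgraphs of its members. For a set of graphs $\mc{M}$, let $\Forb(\mc{M})$ consist of the graphs with no induced subgraph isomorphic to a member of $\mc{M}$. Families of this form with $\mc{M}$ finite are \emph{finitely generated}. The members of $\Forb(H)=\Forb(\{H\})$ are called \emph{$H$-free}. We write $\mc{F}^n$ for the set of members of $\mc{F}$ on the vertex set $[n]$. A property holds for \emph{almost all} graphs in $\mc{F}$ if the proportion of $\mc{F}^n$ having it tends to one.

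The chromatic number $\chi$ of $H$-free graphs is usually not bounded in terms of their clique number $\omega$. By a theorem of Erd\H{o}s~\cite{Erd59}, no such bound exists once $H$ contains a cycle. Typical $H$-free graphs have so far behaved much better. Almost all $K_{l+1}$-free graphs are $l$-colorable, by results of Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} and of Kolaitis, Pr\"omel and Rothschild~\cite{KPR}. Pr\"omel and Steger~\cite{PS91,PS92} showed that almost all $C_4$-free graphs and almost all $C_5$-free graphs are perfect.

Reed and Yuditsky~\cite{RY} call $\mc{F}$ \emph{asymptotically $\chi$-bounded} if there is a function $f$ such that $\chi(G)\le f(\omega(G))$ for almost all $G\in\mc{F}$. They posed the following problem.

\begin{que}[\cite{RY}]\label{q:RY}
Which hereditary families are asymptotically $\chi$-bounded?
\end{que}

They proved that $\Forb(H)$ is asymptotically $\chi$-bounded for every tree $H$, which is the ``almost all'' version of the Gy\'arf\'as--Sumner conjecture. They obtained the same conclusion for all cycles, for the critical graphs of Balogh and Butterfield~\cite{BB}, and for the family of string graphs. This leaves open whether $\Forb(H)$ is asymptotically $\chi$-bounded for every $H$. We are not aware of an earlier negative example even among finitely generated families. Our first result provides one in which the chromatic number grows polynomially.

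\begin{thm}\label{t:main}
There are infinitely many graphs $H$ with the following property. For some constant $w=w(H)$, almost all $H$-free graphs $G$ satisfy
$$\omega(G)\le w \qquad\text{and}\qquad \chi(G)\ge |V(G)|^{1/50}.$$
\end{thm}

Our second result shows that Question~\ref{q:RY} has no effective answer, even for a single forbidden graph.

\begin{thm}\label{t:undec}
No algorithm decides, given $H$, whether $\Forb(H)$ is asymptotically $\chi$-bounded. In fact, no decidable set separates the graphs $H$ with the property in Theorem~\ref{t:main} from those for which almost all $H$-free graphs satisfy $\chi\le\omega^4$.
\end{thm}

We build on an idea of Norin and Yuditsky~\cite{NY2}, who used it to disprove a conjecture of Reed and Scott. They obtain $H$ by superimposing several transversal partitions of one vertex set and prescribing the graphs induced on the parts. Each partition rules out one possible structure of a typical $H$-free graph, while randomness prevents $H$ from having unintended partitions. We turn this method into a general theorem.

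A set $B$ of vertices \emph{shatters} a set $D$ disjoint from it if every subset of $D$ equals $N(v)\cap D$ for some $v\in B$. A graph is \emph{$d$-thin} if none of its $d$-element vertex sets is shattered. We call a family $\mc{T}$ \emph{admissible} if
\begin{description}
\item[(T1)] $\mc{T}=\Forb(\mc{M})$ for a finite set $\mc{M}$,
\item[(T2)] for some $d\geq 1$, all graphs in $\mc{T}$ are $d$-thin,
\item[(T3)] every graph in $\mc{T}$ arises from another graph in $\mc{T}$ by deleting a vertex,
\item[(T4)] $|\mc{T}^n|^{1/n}\to\infty$.
\end{description}
Let $\mc{Q}(\mc{T},l)$ be the family of graphs whose vertices can be partitioned into $l-1$ stable sets and one set inducing a graph in $\mc{T}$. Parts of partitions may be empty.

\begin{thm}\label{t:sim}
Let $\mc{T}$ be admissible. For infinitely many $l$ there is a graph $H$ such that $\mc{Q}(\mc{T},l)\subseteq\Forb(H)$ and almost all $H$-free graphs belong to $\mc{Q}(\mc{T},l)$. One such pair $(H,l)$, with $l\geq 2$, can be computed from $\mc{M}$ and $d$.
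\end{thm}

The general structure theorems of Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} and of Reed~\cite{Reed} allow $n^{1-\eps}$ exceptional vertices, which are too many to control the clique number. The exact theorem of~\cite{NY1} requires an ``apex-free'' hypothesis, which fails whenever $\mc{T}$ contains all forests. Our families do contain all forests, so we prove the exact structure directly.

Given Theorem~\ref{t:sim}, we need an admissible family whose typical members have large chromatic number. In our family most vertices choose an edge of a small graph $F$ with no four-cycle. The number of these choices is so sensitive to the number of edges of $F$ that $F$ is typically almost extremal. This forces $F$ to have large chromatic number.

Section~\ref{s:tools} collects our tools. In Section~\ref{s:examples} we list the properties required of $H$ and deduce the three theorems from two existence statements. These statements are proved in Section~\ref{s:constr}.

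\section{Tools}\label{s:tools}

Let $\mc{H}(s,t)$ be the family of graphs that can be partitioned into $s$ stable sets and $t$ cliques. The \emph{coloring number} $\chi_c(\mc{F})$ is the largest $l$ such that $\mc{H}(s,l-s)\subseteq\mc{F}$ for some $s$.

\begin{thm}[{\cite[Theorems 1 and 2]{ABBM}}]\label{t:ABBM}
For every $d$, there are $2^{o(n^2)}$ $d$-thin graphs on $[n]$. If $\mc{F}$ is hereditary and $\chi_c(\mc{F})=l$, then there are $d'$ and $\eps>0$ such that almost every $G\in\mc{F}^n$ can be partitioned into a set of at most $n^{1-\eps}$ vertices and $l$ sets inducing $d'$-thin graphs.
\end{thm}

As usual, $\ex(n,F)$ is the maximum number of edges in an $n$-vertex graph with no subgraph, induced or not, isomorphic to $F$.

\begin{thm}[\cite{KST,Brown,ERS,BHP}]\label{t:ex}
We have $\ex(n,K_{3,3})=\Theta(n^{5/3})$ and $\ex(n,C_4)=O(n^{3/2})$. Moreover, $\ex(n,C_4)\ge(1-O(n^{-0.2375}))n^{3/2}/2$.
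\end{thm}

The last bound comes from the polarity graph, which has $q^2+q+1$ vertices and $q(q+1)^2/2$ edges. Here $q$ is a prime in $[x-x^{0.525},x]$ for $x=\sqrt n-1$, which exists for large $n$ by~\cite{BHP}.

A \emph{Wang tile} is a unit square with colored sides. A \emph{tiling} places translates of given tiles on the squares of a grid so that touching sides have equal colors.

\begin{thm}[Gurevich and Koryakov~\cite{GK}]\label{t:GK}
No decidable set separates the finite sets of Wang tiles that admit a doubly periodic tiling of the plane from those that admit no tiling of the plane.
\end{thm}

We also need three elementary facts. The first follows from independence and a union bound over the $2^d$ subsets of a $d$-set.

\begin{obs}\label{o:shatter}
Consider a random graph in which certain pairs, called free, are edges independently with probability $1/2$. Let $B,D_1,\ldots,D_s$ be disjoint vertex sets with $|D_i|=d$. Suppose that, for each $i$, at least $t$ vertices of $B$ form only free pairs with $D_i$. Then $B$ shatters none of the sets $D_i$ with probability at most $(2^de^{-t/2^d})^s$.
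\end{obs}

The second is the standard bounded search tree argument. A \emph{constraint} with \emph{support} $S\subseteq V$ is a condition on a map $\phi:V\to[r]$ that depends only on $\phi|_S$.

\begin{lem}\label{l:witness}
There is a computable function $\Lambda(r,f,p)$ with the following property. Let $V$ be finite and let $\phi_0:V\to[r]$. Call a map close if it differs from $\phi_0$ on fewer than $p$ elements. Suppose that we are given constraints with supports of size at most $f$, and that every close map violates one of them. Then there is $K\subseteq V$ with $|K|\le\Lambda(r,f,p)$ such that every close map violates a constraint with support in $K$.
\end{lem}

\begin{proof}
Let $K_0=\emptyset$. For each close map that agrees with $\phi_0$ outside $K_s$, choose a violated constraint. Add the supports of these constraints to $K_s$ to obtain $K_{s+1}$. Then $|K_{s+1}|\le|K_s|+fr^{|K_s|}$. Put $K=K_p$.

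If $\phi$ is close, then it agrees with $\phi_0$ on $K_{s+1}-K_s$ for some $s<p$. The map equal to $\phi$ on $K_s$ and to $\phi_0$ elsewhere is close, and it agrees with $\phi$ on $K_{s+1}$. Hence $\phi$ violates the constraint chosen for this map.
\end{proof}

The third uses the double counting of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lem}\label{l:C4}
Let $F$ be a graph on $b$ vertices with no $C_4$ subgraph and with $e(F)\ge(1-\eps)b^{3/2}/2$, where $\eps\ge b^{-1/2}$. Then $\chi(F)=\Omega(\eps^{-1/3})$.
\end{lem}

\begin{proof}
Two vertices have at most one common neighbor, so $\sum_v\deg(v)^2\le b^2+2e(F)$. Therefore
$$\sum_v(\deg(v)-\sqrt b)^2\le 2\eps b^2+2e(F)=O(\eps b^2).$$
Let $I$ be a stable set of size $xb$ with $x\ge\eps$, and let $s$ be the sum of the degrees in $I$. By Cauchy--Schwarz, $s=xb^{3/2}(1+O(\sqrt{\eps/x}))$. A second application gives
$$s^2\le(1-x)b\sum_{v\notin I}|N(v)\cap I|^2\le(1-x)b\,(x^2b^2+s).$$
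After division by $x^2b^3$ this reads $1-O(\sqrt{\eps/x})\le(1-x)(1+O(\eps/x))$. Thus $x=O(\sqrt{\eps/x})$, and so $x=O(\eps^{1/3})$.
\end{proof}

\section{The examples}\label{s:examples}

\subsection{Graphs that simulate an admissible family}\label{s:sim}

Fix an admissible family $\mc{T}=\Forb(\mc{M})$ and $d$ as in (T2). Let $f\ge2$ bound the orders of the graphs in $\mc{M}$. Define
$$N=2d+d2^d\Lambda(2,f,d),\qquad b_0=d2^d+N2^N+2,\qquad N'=N+b_0(d2^N+1).$$
It is essential that these constants do not depend on $l$.

A \emph{scheme} consists of a graph $J$, a partition of $V(J)$ into a \emph{kernel} $K$ and \emph{blocks} $B_1,\ldots,B_b$, and a \emph{root} $u_j\in B_j$ for each $j$. Here $b\ge1$, there are no edges between different blocks, and each root is labeled either ``stable'' or ``clique''. A \emph{solution} of the scheme is an index $i\in\{0,\ldots,b\}$ and a partition of $K$ into sets $Y$ and $K_j$, $j\in[b]-\{i\}$, such that
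\begin{description}
\item[(S1)] for each $j\in[b]-\{i\}$, the set $K_j$ is stable, each of its vertices has fewer than $d$ neighbors in $B_j$, and $J[B_j]$ has no matching of size $d$,
\item[(S2)] if $i\ne0$ then $J[Y\cup B_i]\in\mc{T}$, and if $i=0$ then $|Y|<d$.
\end{description}
A scheme with no solution is an \emph{obstruction}. Informally, the blocks are samples from $b$ of the $l$ parts of a large graph, and a solution distributes the kernel among the parts. The index $i$ locates the part in $\mc{T}$, with $i=0$ meaning that this part was not sampled.

A graph $H$ \emph{$l$-realizes} the scheme if $l\ge b$ and, after identifying $K$ with a subset of $V(H)$, there is a partition $(K,W_1,\ldots,W_l)$ of $V(H)$ as follows. For $j>b$ the set $W_j$ is stable. For $j\le b$ the graph $H[K\cup W_j]$ is obtained from $J[K\cup B_j]$ by replacing $u_j$ with a nonempty set of copies of itself, forming a stable set or a clique according to its label. Edges between different sets $W_j$ are unrestricted.

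For $l\ge2$, we say that $H$ is a \emph{$(\mc{T},l)$-simulator} if
\begin{description}
\item[(H1)] $H\in\mc{H}(l-t,t)$ for every $2\le t\le l$,
\item[(H2)] $H$ $l$-realizes every obstruction with at most $N'$ vertices,
\item[(H3)] $H\notin\mc{Q}(\mc{T},l)$.
\end{description}

The following theorem is proved in Section~\ref{s:exist}.

\begin{thm}\label{t:exist}
A $(\mc{T},l)$-simulator exists for infinitely many $l$.
\end{thm}

For now, fix a $(\mc{T},l)$-simulator $H$. Write $h=|V(H)|$, $\mc{F}=\Forb(H)$ and $\mc{Q}=\mc{Q}(\mc{T},l)$.

\begin{lem}\label{l:chic}
We have $\mc{Q}\subseteq\mc{F}$ and $\chi_c(\mc{F})=l$.
\end{lem}

\begin{proof}
The inclusion follows from (H3), as $\mc{Q}$ is hereditary. By Ramsey's theorem $\mc{T}$ contains all complete graphs or all edgeless graphs, so $\chi_c(\mc{F})\ge l$.

Consider a scheme whose kernel is a stable set or a clique of size $d$, and whose only block is a stable set containing $d$ vertices with each possible neighborhood in the kernel. Label its root ``stable''. In a solution, (S1) would force $Y=K$, and then (S2) would fail. Hence both schemes are obstructions, and (H2) gives $H\in\mc{H}(l+1,0)\cap\mc{H}(l,1)$. Together with (H1), this shows that $H\in\mc{H}(l+1-t,t)$ for all $0\le t\le l+1$.
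\end{proof}

Let $d'$ be given by Theorem~\ref{t:ABBM} for $\mc{F}$. An \emph{$\eta$-frame} in an $n$-vertex graph $G$ is a sequence of disjoint vertex sets $V_1,\ldots,V_l$ with the following properties.
\begin{description}
\item[(F1)] For each $j$, we have $||V_j|-n/l|\le\eta n$ and $G[V_j]$ is $d'$-thin.
\item[(F2)] If $j\ne j'$, and $A\subseteq V_j$ and $B\subseteq V_{j'}$ have size at least $\eta n$, then $B$ shatters a $d'$-subset of $A$.
\item[(F3)] Let $W_1,\ldots,W_l\subseteq V(H)$ be disjoint. For each $j$, take a list of $\lceil\eta n\rceil$ injections $W_j\to V_j$ with disjoint images. Then one injection can be chosen from each list so that all adjacencies and non-adjacencies between different sets $W_j$ are preserved.
\end{description}

\begin{lem}\label{l:frame}
For every $\eta>0$, almost every graph in $\mc{F}$ has an $\eta$-frame.
\end{lem}

\begin{proof}
Let $V_1,\ldots,V_l$ be the thin parts in Theorem~\ref{t:ABBM}. There are $2^{o(n^2)}$ choices for these sets and for all edges other than those between different sets $V_j$. At most $(1-1/l)n^2/2$ pairs remain, and $\Omega(n^2)$ fewer if (F1) fails. On the other hand, $|\mc{F}^n|\ge2^{(1-1/l)n^2/2-O(1)}$. It therefore suffices to show that (F2) and (F3) fail with probability $2^{-\Omega(n^2)}$ when the remaining pairs are chosen at random.

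For (F2), apply Observation~\ref{o:shatter} and sum over the at most $4^n$ pairs $(A,B)$. For (F3), there are $2^{O(n\log n)}$ choices of sets and lists. Fix one, take a prime $p$ between $\eta n/3$ and $\eta n$, and index $p$ members of each list by $\bb{F}_p$. For $x,y\in\bb{F}_p$, try member $x+jy$ of the $j$th list for every $j$. When $p>l$, two such trials agree in at most one list, so they depend on disjoint sets of pairs. Each succeeds with probability at least $2^{-h^2}$. All fail with probability at most $(1-2^{-h^2})^{p^2}$.
\end{proof}

Given a frame and $S\subseteq V(G)$, call $R\subseteq S$ a \emph{$\delta$-frequent trace} of $S$ in $V_j$ if at least $\delta n$ vertices $v\in V_j-S$ satisfy $N(v)\cap S=R$. Let $\tau_j(S)$ be the number of such traces. We say that $S$ is \emph{$\delta$-rich} if
$$\prod_{j=1}^l\tau_j(S)\ge2^{(l-1)|S|}.$$
If $S$ is $\delta$-rich and $\tau_j(S)<2^{|S|}$ for $b$ indices $j$, then $(1-2^{-|S|})^b\ge2^{-|S|}$. Consequently
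\begin{equation}\label{e:few}
|\{j:\tau_j(S)<2^{|S|}\}|\le|S|2^{|S|}.
\end{equation}
This bound is the reason that obstructions of bounded size suffice.

\begin{lem}\label{l:det}
Let $\delta>0$ be sufficiently small, let $\eta>0$ be sufficiently small in terms of $\delta$, and let $n$ be large. Suppose that $G\in\mc{F}^n$ has an $\eta$-frame in which all sets of at most $N$ vertices are $\delta$-rich. Then either $G\in\mc{Q}$, or $G$ can be made $l$-colorable by deleting at most $3dl$ vertices.
\end{lem}

\begin{proof}
Put $\delta'=\delta/2^{N+1}$. Call $j$ \emph{flexible} for a set $K$ if, for every sequence of $h$ subsets of $K$, there are $\lceil\eta n\rceil$ disjoint stable $h$-sets in $V_j-K$ whose vertices have these neighborhoods in $K$.

\medskip\noindent\textbf{Claim 1.} \emph{Let $K\subseteq V(G)$ with $|K|\le N$. Let $I\subseteq[l]$, with $1\le|I|\le b_0$, contain all indices that are not flexible for $K$. For $j\in I$, let $\mc{C}_j$ be a family of at least $\delta'n/(2d)$ disjoint subsets of $V_j-K$, each of size at most $d2^N$. Then there is a scheme with a solution, with kernel $K$ and blocks $B_j$, $j\in I$, such that $J[K\cup B_j]=G[K\cup B_j]$ and $B_j$ contains a member of $\mc{C}_j$.}

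\smallskip
Fix $j\in I$. We enlarge members $C$ of $\mc{C}_j$ one at a time, keeping the enlarged sets disjoint. To each we add $h$ vertices of $V_j-K$ that form a clique or a stable set and have equal neighborhoods in $K\cup C$. By the pigeonhole principle and Ramsey's theorem, this can be done for $\gamma n$ members, where $\gamma>0$ does not depend on $\eta$.

There are boundedly many isomorphism types. Since $\eta$ is small, we can find $\lceil\eta n\rceil$ enlarged sets related by isomorphisms that fix $K$ pointwise and preserve the set of added vertices. Take one of them, and let $B_j$ consist of its original vertices and one added vertex $u_j$. Label $u_j$ according to whether the added vertices form a stable set or a clique.

The resulting scheme has at most $N'$ vertices. If it were an obstruction, then (H2) would give a partition $(K,W_1,\ldots,W_l)$ of $V(H)$, which we index so that $W_j$ corresponds to $B_j$ for $j\in I$. For every $j$ there are then $\lceil\eta n\rceil$ induced embeddings of $H[K\cup W_j]$ that fix $K$ and map $W_j$ to disjoint subsets of $V_j-K$. They come from the enlarged sets if $j\in I$, and from flexibility otherwise. By (F3), $G$ contains an induced copy of $H$. This contradiction proves Claim~1.

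\medskip
Call $j$ \emph{plain} if $V_j$ contains a stable set missing at most $\delta n/2$ of its vertices. As $\eta$ is small, a plain index with $\tau_j(K)=2^{|K|}$ is flexible for $K$.

\medskip\noindent\textbf{Claim 2.} \emph{At most one index is not plain.}

\smallskip
If $j$ is not flexible for $\emptyset$, then $V_j$ contains $\lceil\eta n\rceil$ disjoint $h$-cliques by Ramsey's theorem. By (H1) and (F3), there is at most one such $j$. It is not plain. So if the claim fails, we can choose a set $I$ of two indices that are not plain, with all other indices flexible for $\emptyset$.

For $j\in I$, a maximal matching of $G[V_j]$ has more than $\delta n/4$ edges. Apply Claim~1 with $K=\emptyset$ and with $\mc{C}_j$ consisting of vertex sets of matchings of size $d$. Both blocks of the resulting scheme contain such a matching, so (S1) cannot hold. This proves Claim~2.

\medskip
For $j\in[l]$, let $U_j$ be the set of vertices of $G$ with fewer than $\delta n$ neighbors in $V_j$. Then $\tau_j(S)\le2^{|S-U_j|}$. Since single vertices are rich, the sets $U_j$ are disjoint. Let $U_0$ consist of the remaining vertices. If $i\in[l]$ and $D$ is a $d$-set disjoint from $U_0\cup U_i$, then $\prod_{j\ne i}\tau_j(D)\le2^{(l-2)d}$. Hence
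\begin{equation}\label{e:full}
\tau_i(D)=2^d\quad\text{for every $d$-set $D$ disjoint from $U_0\cup U_i$.}
\end{equation}

Suppose that neither conclusion of the lemma holds. Deleting $U_0$ and the vertices of a maximal matching of each $G[U_j]$ leaves an $l$-colorable graph. So one of the following cases occurs.
\begin{itemize}
\item[(a)] There is a $d$-set $S_0\subseteq U_0$. We then put $I_0=\{i:\tau_i(S_0)<2^d\}$.
\item[(b)] For some $j_0\in[l]$, the graph $G[U_{j_0}]$ has a matching of size $d$. We then let $S_0$ be its vertex set and put $I_0=\{j_0\}$.
\end{itemize}
In both cases $|I_0|\le d2^d$, by~\eqref{e:few}.

For each $i\in I_0$, impose the following constraints on a set $X\subseteq V(G)$:
\begin{itemize}
\item each vertex of $U_0\cup U_i$ belongs to $X$,
\item no set inducing a member of $\mc{M}$ is contained in $X$,
\item each edge of $G[U_j]$, for $j\in[l]-\{i\}$, meets $X$.
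\end{itemize}
No set satisfies them all, because $G\notin\mc{Q}$. Lemma~\ref{l:witness} gives a set $S_i$ of size at most $\Lambda(2,f,d)$ such that every $X$ differing from $U_0\cup U_i$ in fewer than $d$ vertices violates a constraint with support in $S_i$. Let $K=S_0\cup\bigcup_{i\in I_0}S_i$, so that $|K|\le N$.

Let $I$ consist of the index $1$, the members of $I_0$, the indices that are not plain, and those with $\tau_j(K)<2^{|K|}$. By~\eqref{e:few} and Claim~2, $|I|\le b_0$. Apply Claim~1, where each member of $\mc{C}_j$ consists of $d$ vertices for every $\delta'$-frequent trace of $K$ in $V_j$. We obtain blocks $B_j$ and a solution $(i,Y,(K_j))$ with $i\in I\cup\{0\}$.

Every $\delta$-frequent trace of a subset of $K$ extends to a $\delta'$-frequent trace of $K$. This has two consequences.

First, a vertex of $K-U_j$ has at least $d$ neighbors in $B_j$. By (S1), $K_j\subseteq U_j$. Therefore $Y$ contains $K\cap(U_0\cup U_i)$ and meets every edge of $G[K\cap U_j]$ for $j\in[l]-\{i\}$.

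Second, if $i\ne0$, then every $d$-set $D\subseteq Y$ has $\tau_i(D)<2^d$. Otherwise $B_i$ would shatter $D$, contrary to (S2). Using~\eqref{e:full} when $i\ne0$, and (S2) when $i=0$, we obtain
\begin{equation}\label{e:moved}
|Y-(U_0\cup U_i)|<d.
\end{equation}

We now check that $i\in I_0$. In case (a) we have $S_0\subseteq Y$, so $i\ne0$ and $\tau_i(S_0)<2^d$. In case (b), if $i\ne j_0$ then $Y$ meets all $d$ edges of the matching, contrary to~\eqref{e:moved}.

Finally, let $X=Y\cup U_0\cup U_i$. Then $X\cap K=Y$ and $G[Y]\in\mc{T}$, so $X$ satisfies all the constraints for $i$ with support in $K$. By~\eqref{e:moved}, this contradicts the choice of $S_i$.
\end{proof}

Sets that are not rich are eliminated by the vertex deletion induction customary in this area~\cite{KPR,PS91}.

\begin{proof}[Proof of Theorem~\ref{t:sim}]
Conditions (H1)--(H3) are decidable given $\mc{M}$ and $d$. By Theorem~\ref{t:exist}, a simulator can be found by exhaustive search. In view of Lemma~\ref{l:chic}, it remains to prove that $\rho(n)=|\mc{F}^n|/|\mc{Q}^n|$ tends to one.

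As in~\cite{NY1}, condition (T3) lets us add a vertex to the smallest part of a graph in $\mc{Q}^{n-1}$, with arbitrary neighbors in the other parts. Hence $|\mc{Q}^n|\ge2^{(1-1/l)(n-1)}|\mc{Q}^{n-1}|$, and
\begin{equation}\label{e:smooth}
|\mc{Q}^n|\ge2^{(1-1/l)sn-s^2}|\mc{Q}^{n-s}|.
\end{equation}
Also $|\mc{Q}^n|\ge2^{(1-1/l)n^2/2-O(1)}|\mc{T}^{\lfloor n/l\rfloor}|$. At most $2^{(1-1/l)n^2/2+O(n)}$ graphs satisfy the second conclusion of Lemma~\ref{l:det}. By (T4), this number is $o(|\mc{Q}^n|)$.

Fix $S\subseteq[n]$ with $1\le s=|S|\le N$, and an $H$-free graph on $[n]-S$. We count its extensions to $[n]$ that have an $\eta$-frame in which $S$ is not $\delta$-rich. Fix one such extension, with frame $(V_j)$, and consider any other, with frame $(V'_j)$.

The two graphs agree outside $S$. By (F1) and (F2), each $V'_j-S$ meets at most one of $V_1,\ldots,V_l$ in $\eta n$ or more vertices. Thus $|V'_j-V_{\pi(j)}|\le2l\eta n$ for some $\pi(j)$. For small $\eta$, the map $\pi$ is a permutation by (F1). It follows that all but at most $(3l^2\eta+l2^N\delta)n$ vertices outside $S$ lie in some $V'_j\cap V_{\pi(j)}$ and have a trace on $S$ that is $\delta$-frequent in $V'_j$.

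There are $O(1)$ choices for $\pi$, the frequent traces and the graph on $S$. The exceptional vertices and their traces can be chosen in $2^{\eps n}$ ways, where $\eps\to0$ as $\delta,\eta\to0$. Since $S$ is not rich, the remaining traces can be chosen in at most
$$\left(2^{(l-1)s}-1\right)^{(1/l+\eta)n}$$
ways. For small enough $\delta$ and $\eta$, there are thus at most $2^{(1-1/l)sn-cn}$ extensions, where $c>0$ is a constant.

Lemmas~\ref{l:frame} and~\ref{l:det} now give
$$(1-o(1))|\mc{F}^n|\le(1+o(1))|\mc{Q}^n|+\sum_{s=1}^Nn^s2^{(1-1/l)sn-cn}|\mc{F}^{n-s}|.$$
By~\eqref{e:smooth}, $\rho(n)\le1+o(1)+o(1)\max_{1\le s\le N}\rho(n-s)$. This shows first that $\rho$ is bounded, and then that $\rho(n)\to1$.
\end{proof}

A graph in $\mc{Q}$ may have many partitions of the required type, so some care is needed in passing from $\mc{T}$ to $\mc{Q}$. Call a function of $n$ \emph{negligible} if it is $O(n^{-C})$ for every $C$.

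\begin{lem}\label{l:transfer}
Let $\mc{B}\subseteq\mc{T}$ be closed under isomorphism, with $|\mc{B}^n|/|\mc{T}^n|$ negligible. Then almost every graph in $\mc{Q}^n$ can be partitioned into $l-1$ stable sets and a set of at least $n/(2l)$ vertices inducing a graph in $\mc{T}-\mc{B}$.
\end{lem}

\begin{proof}
Choose uniformly a pair consisting of a graph $G$ on $[n]$ and a partition $(V_1,\ldots,V_l)$ with $G[V_1]\in\mc{T}$ and all other parts stable. Given the partition, $G[V_1]$ is uniform and the pairs between parts are free. By the first statement of Theorem~\ref{t:ABBM}, the probability that some part is smaller than $n/(2l)$ is $2^{-\Omega(n^2)}$. So the partition fails to be as required with negligible probability. It now suffices to show that the number of pairs is at most $n^{O(1)}|\mc{Q}^n|$.

Let $C$ be a large constant. By Observation~\ref{o:shatter} and a union bound over at most $2^nn^C$ choices, the following holds with probability at least $1/2$. All parts have size at least $n/(2l)$, and every subset of a part $V_j$ of size at least $n/(2l^2)$ shatters $d$ of any $C$ vertices outside $V_j$.

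In this event, consider any other partition of $G$ of the same type. Its parts are $d$-thin. For each $j$, one of them contains at least $n/(2l^2)$ vertices of $V_j$, and hence fewer than $C$ other vertices. Up to the order of the parts, the two partitions therefore differ in fewer than $lC$ vertices. So at least half of the pairs involve a graph that occurs in only $n^{O(1)}$ pairs.
\end{proof}

\subsection{Families that are not asymptotically $\chi$-bounded}\label{s:family}

We treat the families needed for Theorems~\ref{t:main} and~\ref{t:undec} together. Call a finitely generated family $\mc{D}$ \emph{suitable} if its members have maximum degree at most three, it contains $K_1$, and it is closed under disjoint unions.

Fix a suitable $\mc{D}$. A \emph{presentation} of a graph $G$ is a partition $(A,B,C)$ of $V(G)$, declared to be either \emph{sparse} or \emph{dense}, with the following properties.
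\begin{description}
\item[(P1)] $G[A]$ has no $K_{3,3}$ subgraph, $F=G[B]$ has no $C_4$ subgraph, and $B$ is complete to $C$.
\item[(P2)] In the sparse case, $D=G[C]$ belongs to $\mc{D}$. In the dense case, the complement $D$ of $G[C]$ has maximum degree at most three.
\item[(P3)] For each $v\in A$, the set of non-neighbors of $v$ in $B\cup C$ is the union of a clique of $F$ and a clique of $D$, each of size $0$, $1$ or $2$. In the sparse case it may instead be a pair of non-adjacent vertices of $B$.
\end{description}
The subgraphs excluded in (P1) need not be induced. Let $\mc{T}(\mc{D})$ be the family of graphs that have a presentation. It is hereditary, since presentations restrict to induced subgraphs.

Like the sparse--dense partitions of~\cite{FHKM}, any two presentations of a graph are close to each other.

\begin{lem}\label{l:close}
Two presentations of the same graph differ in at most $84$ vertices, up to the order of their parts. In particular, an $n$-vertex graph has $n^{O(1)}$ presentations.
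\end{lem}

\begin{proof}
Suppose that a part $P$ of one presentation contains $15$-sets $X$ and $Y$ lying in different parts of the other. By (P1) and (P3), there is a $K_{3,4}$ between $X$ and $Y$. So $P$ is the third part of a dense presentation. By (P2), both $G[X]$ and $G[Y]$ contain $K_{3,3}$. This is impossible, as one of them lies in the first or second part of the other presentation.

Thus, in the $3\times3$ array of intersections of parts, no two intersections of size at least $15$ share a row or a column. After reordering, the six off-diagonal intersections have size at most $14$.
\end{proof}

\begin{lem}\label{l:adm}
The family $\mc{T}(\mc{D})$ is admissible, with $d$ independent of $\mc{D}$. A finite list of forbidden induced subgraphs for it can be computed from one for $\mc{D}$.
\end{lem}

\begin{proof}
For (T3), add to $A$ a vertex with neighborhood $B\cup C$. Condition (T4) follows from Theorem~\ref{t:ex}, taking $B=C=\emptyset$.

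For (T2), we may assume that $\mc{D}$ contains all graphs of maximum degree at most three. By Theorem~\ref{t:ex}, $|\mc{T}(\mc{D})^n|\le2^{O(n^{5/3}\log n)}$. If arbitrarily large sets were shattered, then every bipartite graph between the two halves of $[n]$ would extend to a member of $\mc{T}(\mc{D})^n$. This would give at least $2^{\lfloor n^2/4\rfloor}$ members.

It remains to prove (T1). Let $f\ge6$ bound the orders of the forbidden graphs for $\mc{D}$. A map $V(G)\to[3]$ is a presentation of a given kind if and only if its restriction to every set of at most $f$ vertices is one. Regard these conditions as constraints.

Let $G$ be a minimal graph outside $\mc{T}(\mc{D})$, and let $v\in V(G)$. Extend a presentation of $G-v$ arbitrarily to a map $\phi_0:V(G)\to[3]$. Apply Lemma~\ref{l:witness} with $p=86$, for both kinds and for all six reorderings of $\phi_0$. Let $K$ consist of $v$ and the twelve resulting sets.

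If $K\ne V(G)$, then $G[K]$ has a presentation. By Lemma~\ref{l:close}, it differs from some reordering of $\phi_0$ in at most $85$ vertices of $K$. Extending it by that reordering gives a close map that violates no constraint of its kind in $K$, a contradiction. Hence $|V(G)|\le12\Lambda(3,f,86)+1$, and the minimal graphs can be listed.
\end{proof}

\begin{thm}\label{t:typical}
The following statements hold for all but a negligible proportion of the graphs $G\in\mc{T}(\mc{D})^n$.
\begin{itemize}
\item[(i)] If $\mc{D}$ contains a nonempty cubic graph, then $\omega(G)\le12$ and $\chi(G)\ge n^{1/45}$.
\item[(ii)] If there is $\gamma>0$ such that $e(D)\le(3/2-\gamma)|V(D)|$ for all $D\in\mc{D}$, then $\omega(G)\ge n^{0.3}$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{l:close}, we may work with a uniformly random pair consisting of a graph on $[n]$ and a presentation of it.

Let $a(n)$ count the graphs on $[n]$ with no $K_{3,3}$ subgraph. For large $n$,
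\begin{equation}\label{e:a}
a(n)\ge2^{\Omega(n^{5/3})},\qquad a(n)\ge a(n-m)a(m),\qquad a(n)\le2^{O(n^{2/3}\log n)}a(n-1).
\end{equation}
These bounds follow, using Theorem~\ref{t:ex}, by taking subgraphs of an extremal graph, taking disjoint unions, and deleting a vertex of minimum degree, respectively.

The \emph{skeleton} $s$ of a presentation records its kind and $(A,B,C,F,D)$. Its \emph{size} is $m=|B|+|C|$. Its \emph{value} $\nu(s)$ is the number of sets of non-neighbors allowed by (P3). Thus
$$\nu(s)=(1+|B|+e(F))(1+|C|+e(D))+\begin{cases}\binom{|B|}{2}-e(F)&\text{if $s$ is sparse,}\\0&\text{if $s$ is dense.}\end{cases}$$
The probability of $s$ is proportional to its \emph{weight} $a(n-m)\nu(s)^{n-m}$. For $m\ge1$ there are $2^{O(m^{3/2}\log n)}$ skeletons of size $m$, and their largest value $\nu^*(m)$ is $\Theta(m^{5/2})$.

A skeleton of size zero has weight $a(n)$. By~\eqref{e:a}, the probability of any given size $m>n^{0.61}$ is at most
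$$2^{O(m^{3/2}\log n+n\log n)-\Omega(m^{5/3})}\le2^{-n}.$$
We may therefore restrict attention to sizes $m\le n^{0.61}$. There are only $2^{O(n^{0.92})}$ such skeletons, so we may also discard all those of probability $2^{-\Omega(n^{0.93})}$.

This disposes of two further classes of skeletons. If $m<n^{0.32}$, the weight is at most $a(n)n^{(0.8+o(1))n}$. By~\eqref{e:a}, a best skeleton of size $\lceil n^{0.33}\rceil$ has weight at least $a(n)n^{(0.825-o(1))n}$, since $0.33+2/3<1$. Next, if $\nu(s)<(1-n^{-0.07})\nu^*(m)$, then a best skeleton of size $m$ outweighs $s$ by a factor $2^{\Omega(n^{0.93})}$. So, except with negligible probability,
\begin{equation}\label{e:good}
n^{0.32}\le m\le n^{0.61}\qquad\text{and}\qquad\nu(s)\ge(1-n^{-0.07})\nu^*(m).
\end{equation}
Call such skeletons \emph{good}.

Since $\nu(s)=O(|B|^{3/2}|C|+m^2)$, a good skeleton has $|B|,|C|=\Omega(m)$. Replacing $F$ with an extremal graph raises the value by at least $(\ex(|B|,C_4)-e(F))|C|$. By~\eqref{e:good}, this increase is $O(n^{-0.07}m^{5/2})$. As $0.32\cdot0.2375>0.07$, Theorem~\ref{t:ex} yields
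$$e(F)\ge(1-O(n^{-0.07}))|B|^{3/2}/2.$$
By Lemma~\ref{l:C4}, $\chi(G)\ge\chi(F)=\Omega(n^{0.07/3})$. This exceeds $n^{1/45}$ for large $n$.

It remains to determine which kind of skeleton prevails. In case (i), there is $D_0\in\mc{D}$ on $C$ with $e(D_0)\ge3|C|/2-O(1)$. Fix $(A,B,C,F)$, and let $s_0$ be the sparse skeleton with these data and with $D_0$. Every good dense skeleton $s$ with the same $(A,B,C,F)$ satisfies
$$\nu(s_0)\ge\nu(s)+\binom{|B|}{2}-O(m^{3/2})\ge(1+\Omega(m^{-1/2}))\nu(s).$$
There are $2^{O(m\log m)}$ such $s$. Their total weight, divided by that of $s_0$, is at most
$$2^{O(m\log m)-\Omega(nm^{-1/2})}\le2^{-\Omega(n^{0.69})}.$$
Summing over $(A,B,C,F)$ shows that good dense skeletons have negligible probability. A graph with a sparse presentation has clique number at most $5+3+4$, which proves (i).

In case (ii), suppose that a good skeleton is sparse. Declare it dense, and replace $D$ with a disjoint union of copies of $K_4$ and at most three isolated vertices. The value rises by at least $e(F)(\gamma|C|-O(1))-O(m^2)=\Omega(m^{5/2})$, contrary to~\eqref{e:good}. So for large $n$ all good skeletons are dense. They give $\omega(G)\ge|C|/4=\Omega(n^{0.32})$.
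\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mc{D}$ be any suitable family containing a nonempty cubic graph, for instance the family of all graphs of maximum degree at most three. Apply Theorem~\ref{t:sim} to $\mc{T}(\mc{D})$. By Lemma~\ref{l:transfer} and Theorem~\ref{t:typical}(i), almost all $H$-free graphs $G$ on $n$ vertices satisfy
$$\omega(G)\le l+11\qquad\text{and}\qquad\chi(G)\ge\left(\frac{n}{2l}\right)^{1/45}\ge n^{1/50}.$$
By Lemma~\ref{l:chic}, different values of $l$ give different graphs $H$.
\end{proof}

\subsection{Undecidability}

The two cases of Theorem~\ref{t:typical} cannot be told apart algorithmically. We show this by encoding tilings, an approach that Braunfeld~\cite{Bra} has applied to other problems on finitely generated families. The next lemma is proved in Section~\ref{s:tiles}.

\begin{lem}\label{l:tiles}
From a finite set of Wang tiles one can compute a finite list of forbidden induced subgraphs for a suitable family $\mc{D}$ with the following properties. If the tiles admit a doubly periodic tiling, then $\mc{D}$ satisfies the hypothesis of Theorem~\ref{t:typical}(i). If they do not tile the plane, then $\mc{D}$ satisfies the hypothesis of Theorem~\ref{t:typical}(ii).
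\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:undec}]
Given a set of tiles, compute $\mc{D}$ by Lemma~\ref{l:tiles}, then $\mc{T}(\mc{D})$ by Lemma~\ref{l:adm}, and then $(H,l)$ by Theorem~\ref{t:sim}. If there is a doubly periodic tiling, the preceding proof shows that $H$ has the property in Theorem~\ref{t:main}. If there is no tiling, then Lemma~\ref{l:transfer} and Theorem~\ref{t:typical}(ii) give $\omega(G)\ge(n/(2l))^{0.3}$ for almost all $H$-free graphs $G$. For large $n$ this implies $\chi(G)\le n\le\omega(G)^4$. Theorem~\ref{t:GK} completes the proof.
\end{proof}

\section{Constructions}\label{s:constr}

\subsection{Proof of Theorem~\ref{t:exist}}\label{s:exist}

We follow the plan of~\cite{NY2}. Each partition that $H$ must have is made of parallel lines, and pairs whose adjacency is not prescribed are chosen at random. The device that produces every number of cliques in (H1) is taken from the $P_3$-jumbles of that paper. We must additionally accommodate kernels, whose adjacencies to several parts are prescribed, and a part in $\mc{T}$, which may absorb vertices from elsewhere.

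Let $\sigma_1,\ldots,\sigma_M$ be the obstructions with at most $N'$ vertices, up to isomorphism, and let $\beta$ be their total number of blocks. Let $k$ be large, choose a prime $q$ with $k^2\le q\le2k^2$, and put $l=q^2$. Implicit constants below do not depend on $k$.

The vertex set of $H$ consists of $q$ disjoint \emph{sheets}, numbered $0,\ldots,q-1$, each a copy of $[k]\times\bb{F}_q$. Thus $|V(H)|=kl$. A \emph{line} of slope $a$ and intercept $c\in\bb{F}_q$ is a set $\{(x,ax+c):x\in[k]\}$ in one sheet. We allow only the slopes $1,\ldots,M+2$ in sheet $0$, and only the slopes $1,2,3$ in the other sheets. The $q$ lines of one slope partition their sheet, and two distinct lines share at most one vertex.

For each $a\le M$, choose one \emph{special} line of slope $a$ in sheet $0$ for every block of $\sigma_a$. Give the $\beta$ special lines the intercepts $3(M+2)ki$, $i\in[\beta]$. The second coordinates of a line with intercept $c$ lie in $c+[(M+2)k]$. So, for large $k$, no line meets two special lines. In particular, special lines are disjoint.

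We prescribe the following adjacencies.
\begin{itemize}
\item In sheet $r\ge1$, all lines of slope $1$ are stable and all lines of slope $3$ are cliques. Exactly $r$ lines of slope $2$ are cliques, and the rest are stable.
\item In sheet $0$, all lines of slope $M+2$ are cliques. Exactly two lines of slope $M+1$ are cliques, and the rest are stable. Lines of slope at most $M$ that are not special are stable.
\item Let $\sigma_a$ have kernel $K$, blocks $B_1,\ldots,B_b$ and special lines $L_1,\ldots,L_b$. Place $K$ on $L_1$ and $B_j$ on $L_j-K$, and fill the rest of $L_j$ with copies of $u_j$. Define each $H[K\cup L_j]$ as required for a realization of $\sigma_a$.
\end{itemize}
These rules do not conflict, because a pair of vertices from different special lines lies on no line. All other pairs are free, and are edges independently with probability $1/2$.

The lines of slope $a$ in sheet $0$, together with the lines of slope $1$ elsewhere, realize $\sigma_a$. So (H2) holds.

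For (H1), note that sheet $r\ge1$ can contribute $0$, $r$ or $q$ cliques. Division with remainder shows that sheets $1,\ldots,q-1$ together can contribute any number from $0$ to $q(q-1)$. Sheet $0$ can contribute $2$ or $q$. Hence every total from $2$ to $q^2$ is attained.

It remains to show that (H3) holds with positive probability. Let $Z$ be the union of all the kernels. A vertex is \emph{foreign} to a line $L$ if it lies neither on $L$ nor in the kernel of a scheme for which $L$ is special. A vertex foreign to $L$ forms free pairs with all but $O(1)$ vertices of $L$. We claim that there is a constant $C$ such that, with $C_1=(\beta+1)C$, the following hold with probability tending to one.
\begin{description}
\item[(L1)] Every set of at least $k/2$ vertices inducing a $d$-thin graph has at most $C$ vertices outside some line.
\item[(L2)] If $S$ is obtained from a line $L$ by deleting at most $C+C_1$ vertices, then $S$ shatters every $d$-set of vertices foreign to $L$. In particular, every vertex foreign to $L$ has a neighbor in $S$.
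\end{description}

For any constant $C$, there are $k^{O(1)}$ choices in (L2). By Observation~\ref{o:shatter}, each fails with probability $e^{-\Omega(k)}$.

For (L1), put $\gamma=1/(10d(M+2))$. Consider a set $X$ of $\lceil k/2\rceil$ vertices meeting every line in fewer than $\gamma k$ vertices. Inside $X-Z$, choose a set $B$ of at least $k/5$ vertices and $\Omega(k)$ further disjoint $d$-sets. For each of these $d$-sets, at least $k/5-d(M+2)\gamma k=k/10$ vertices of $B$ form only free pairs with it. Thus $H[X]$ is $d$-thin with probability $e^{-\Omega(k^2)}$. There are $e^{O(k\log k)}$ choices of $X$. So, with probability tending to one, every set as in (L1) has at least $\gamma k$ vertices on some line.

Now fix a line $L$, a set $S\subseteq L$ with $|S|\ge\gamma k$, and $C$ vertices outside $L$. These vertices include $\lfloor(C-|Z|)/d\rfloor$ disjoint foreign $d$-sets. If $C$ is large enough, the probability that $S$ shatters none of them is at most $3^{-k}$. A union bound over $2^kk^{O(1)}$ choices proves (L1).

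Fix an outcome satisfying (L1) and (L2). Suppose that $V(H)$ has a partition into $l-1$ stable sets and a set $P_*$ with $H[P_*]\in\mc{T}$. We will extract from it a solution of some $\sigma_a$.

All parts are $d$-thin, so by (L1) they have size at most $k+C$. A stable part of size greater than $k$ contains all but at most $C$ vertices of some line, and a vertex outside it. By (L2), this line is special. Hence at most $\beta+1$ parts have size greater than $k$. The average size is $k$, so every part has size at least $k-C_1$.

By (L1), each part $P$ therefore has a line $L(P)$ with
$$|P-L(P)|\le C\qquad\text{and}\qquad|L(P)-P|\le C+C_1.$$
Different parts have different lines. By (L2),
\begin{itemize}
\item[$(\star)$] a part $P\ne P_*$ contains no vertex foreign to $L(P)$, and $P_*$ contains fewer than $d$ vertices foreign to $L(P_*)$.
\end{itemize}
In particular, the $l$ lines $L(P)$ leave at most $C_1$ vertices uncovered. Their sizes sum to $|V(H)|$, so at most $C_1$ vertices are covered more than once. For large $k$, there are thus $M+2$ consecutive values of $x$ for which every vertex $(x,y)$ of sheet $0$ is covered exactly once.

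Let $E_a\subseteq\bb{F}_q$ be the set of intercepts of the lines $L(P)$ of slope $a$ in sheet $0$, and let $\zeta$ be a primitive $q$th root of unity. For each of these $M+2$ values of $x$,
$$\sum_{a=1}^{M+2}\zeta^{ax}\sum_{c\in E_a}\zeta^c=\sum_{y\in\bb{F}_q}\zeta^y=0.$$
This is a nonsingular Vandermonde system, so $\sum_{c\in E_a}\zeta^c=0$ for every $a$. The minimal polynomial of $\zeta$ is $1+z+\cdots+z^{q-1}$, and hence each $E_a$ is empty or equal to $\bb{F}_q$. The lines $L(P)$ in sheet $0$ are therefore exactly the lines of a single slope $a$. Among the lines $L(P)$, only $L(P_*)$ can be a clique. So $a\le M$.

Use the notation above for $\sigma_a$. Let $i$ be the index with $L(P_*)=L_i$, or $i=0$ if there is none. For $j\in[b]-\{i\}$, let $P_j$ be the stable part with $L(P_j)=L_j$. Put $Y=K\cap P_*$ and $K_j=K\cap P_j$. The vertices of $K$ are foreign to every line $L(P)$ other than $L_1,\ldots,L_b$. By $(\star)$, the sets $Y$ and $K_j$ partition $K$, and $|Y|<d$ if $i=0$.

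The vertices of $B_j$ are foreign to every line $L(P)$ other than $L_j$. If $i\ne0$, then $(\star)$ gives $B_i\subseteq P_*$, so $H[Y\cup B_i]\in\mc{T}$. Thus (S2) holds. For $j\ne i$, all but fewer than $d$ vertices of $B_j$ lie in the stable set $P_j$, which also contains $K_j$. Thus (S1) holds. We have found a solution of the obstruction $\sigma_a$, a contradiction. This proves (H3) and Theorem~\ref{t:exist}. \qed

\subsection{Constructing suitable families from tiles}\label{s:tiles}

\begin{proof}[Proof of Lemma~\ref{l:tiles}]
Number the tiles by positive integers. We encode a tiling of a square grid or a torus as a graph. Represent each grid square by a four-cycle on its north, east, south and west \emph{ports}. If the square carries tile $t$, label the edges of this cycle $4t-1,4t,4t+1,4t+2$, in order from the north port. Join facing ports of neighboring squares by an edge labeled $1$ for horizontal neighbors and $2$ for vertical neighbors.

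Now subdivide each edge as many times as its label. For each subdividing vertex, take a new copy of $K_4$ with one edge subdivided, and join the subdividing vertex to the vertex of degree two in this copy. All vertices now have degree three, except for the \emph{outer} ports on the boundary of the grid.

A \emph{patch} is the graph encoding a tiling of the $5\times5$ grid. Its \emph{center} consists of the ports of the middle square and all vertices created from edges incident with these ports. Let $R$ be a computable upper bound on the order of a patch. In a graph of maximum degree at most three, call a vertex \emph{full} if all vertices within distance $R$ have degree three. Call it \emph{central} if it lies in the center of a subgraph isomorphic to a patch. Let $\mc{D}$ consist of the graphs of maximum degree at most three in which all full vertices are central.

If a vertex is full in an induced subgraph of such a graph, then its ball of radius $R+1$ is the same in both graphs. So $\mc{D}$ is hereditary. A graph outside $\mc{D}$ has a vertex of degree at least four, or a full vertex whose ball of radius $R+1$ already lies outside $\mc{D}$. Hence the minimal forbidden graphs have computably bounded order and can be listed. Clearly $\mc{D}$ contains $K_1$ and is closed under disjoint unions, so it is suitable.

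A doubly periodic tiling gives a tiling of a torus with both sides at least six. Its encoding is a cubic graph in which every vertex is central. This proves the first assertion.

For the second, we show how to read a tiling from a graph $D\in\mc{D}$. Call a vertex a \emph{marker} if it lies on no four-cycle but has a neighbor that does. Call it a \emph{node} if it lies on no four-cycle and is not a marker. A \emph{$\lambda$-link} is a path between nodes with $\lambda$ internal vertices, all of them markers. A \emph{cell} of type $t$ is a sequence of four nodes, named north, east, south and west, joined cyclically by links with $4t-1,\ldots,4t+2$ markers. A \emph{right neighbor} of a cell is a cell whose west node is joined to its east node by a $1$-link. \emph{Upper neighbors} are defined likewise, using $2$-links.

Suppose that $D$ contains a patch. Only its outer ports can be incident with further edges of $D$, and they are at distance at least four from each other in the patch. So every four-cycle meeting the patch lies in one of the attached subdivisions of $K_4$. The markers and nodes of $D$ in the patch are therefore the intended ones, except possibly for the outer ports.

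It follows that the nine inner squares of the patch are cells of $D$, and that their ports belong to no other cells. Consequently, a cell with a central node has a unique right neighbor and a unique upper neighbor, and their tiles match its own. Moreover, moving right and then up from it leads to the same cell as moving up and then right.

If the tiles do not tile the plane, then by compactness they do not tile some $L\times L$ grid. Suppose that all vertices within distance $(2L+2)R$ of some vertex of $D$ are central. Start at a cell within distance $R$ of that vertex, and move $x$ steps right and $y$ steps up, for $0\le x,y<L$. The types of the cells reached form a tiling of the $L\times L$ grid, which is impossible.

Hence every vertex of $D$ is within distance $(2L+2)R$ of a vertex that is not full, and so within distance $(2L+3)R$ of a vertex of degree at most two. Since degrees are bounded, a fixed positive proportion of the vertices have degree at most two. This proves the second assertion.
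\end{proof}

\end{document}
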